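\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\rk}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Tame and wild mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the mapping torus of a homeomorphism of an infinite type surface to be tame. A finitely generated fundamental group forces tameness when the Euler characteristic is $-1$, whereas for every $g\geq 3$ the Cantor tree surface has a wild mapping torus with free fundamental group of rank $g$. We also determine which tame $3$--manifolds fiber over the circle with infinite type fiber, and show that this property is not determined by the fundamental group.
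\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable surface of infinite type without boundary, let $f\colon S\to S$ be an orientation-preserving homeomorphism, and let $M_f$ be its mapping torus. After an isotopy, $f$ fixes a point $p$. Call a subgroup of $\pi_1(S,p)$ \emph{geometric} if it is the fundamental group of a compact, connected, $\pi_1$--injective subsurface containing $p$. We characterize the $f$ for which $M_f$ is \emph{tame}, that is, homeomorphic to the interior of a compact $3$--manifold.

\newcommand{\MainTheorem}{The mapping torus $M_f$ is tame if and only if $\pi_1(S,p)$ is the union of a sequence of geometric subgroups $H_0\leq H_1\leq\cdots$ such that, for every $n$,
\[
H_{n+1}\ \leq\ \big\langle\, f_*^{-1}(H_n),\ H_n,\ f_*(H_n)\,\big\rangle .
\]}

\begin{theorem}\label{thm:main}
\MainTheorem
\end{theorem}

If ``geometric'' is replaced by ``finitely generated'', the condition says precisely that $\pi_1(M_f)$ is finitely generated. So tameness means that $\pi_1(S)$ can be generated, one application of $f^{\pm1}$ at a time, while passing only through subsurfaces. To find the subgroups $H_n$ we push the boundary of a compact core out through the ends of $M_f$ and record its intersection with a fiber. For the converse we verify Tucker's tameness criterion \cite{Tucker}.

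Theorem~\ref{thm:main} is motivated by work of Hern\'andez Hern\'andez, Leininger and Valdez \cite{HLV}. Using Denjoy homeomorphisms of the Cantor tree surface $\Sigma_0$, they constructed fibrations of the open handlebody $V_g$ of genus $g\geq2$, including uncountably many for $g=2$. Their paper ends by asking for necessary and sufficient conditions for $M_f$ to be tame, and whether $M_f$ can be wild (not tame) when $\pi_1(M_f)$ is finitely generated. Theorem~\ref{thm:main} answers the first of these questions. For the second, note that a mapping torus with finitely generated fundamental group has an Euler characteristic, which is negative because $S$ has infinite type (see \S\ref{ssec:splitting}). We find exactly the values for which wild examples exist.

\begin{theorem}\label{thm:threshold}\leavevmode
\begin{enumerate}
\item If $\pi_1(M_f)$ is finitely generated and $\chi(M_f)=-1$, then $M_f$ is tame. In particular, if $\pi_1(M_f)$ is free of rank $2$, then $M_f\cong V_2$.
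\item For every $g\geq3$ there is a homeomorphism $f$ of $\Sigma_0$ such that $\pi_1(M_f)$ is free of rank $g$, so that $\chi(M_f)=1-g$, and $M_f$ is not tame.
\end{enumerate}
\end{theorem}

The manifolds in (2) are homotopy equivalent to handlebodies, yet by the tameness theorem of Agol \cite{Agol} and Calegari--Gabai \cite{CG} they carry no complete hyperbolic metric. Moreover, any two epimorphisms from a free group of rank $g$ to $\Z$ differ by an automorphism. Hence these monodromies and the Denjoy monodromies of $V_g$ induce conjugate outer automorphisms of $\pi_1(\Sigma_0)$, and no criterion for tameness can depend on the abstract automorphism $f_*$ alone.

One can also fix a tame $3$--manifold and ask whether it fibers. Fibers will always be connected. A \emph{partial homeomorphism} is an embedding $h\colon A\to K$, where $A\subset K$ are compact connected surfaces with boundary and both $A$ and $h(A)$ carry free factors of $\pi_1(K)$. Its mapping torus is the compact $3$--manifold obtained from $K\times[0,1]$ by gluing $A\times\{1\}$ to $h(A)\times\{0\}$. It has a canonical class in $H^1$, given by the second coordinate; see \S\ref{ssec:partial}.

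\begin{theorem}\label{thm:fibering}
Let $N$ be a compact, connected, orientable $3$--manifold and let $\omega\in H^1(N,\Z)$. The following are equivalent.
\begin{enumerate}
\item The class $\omega$ is dual to a fibration of $\Int N$ over the circle with fiber of infinite type.
\item $\chi(N)<0$, and $(N,\omega)$ is homeomorphic to the mapping torus of a partial homeomorphism with its canonical class.
\end{enumerate}
Moreover, (2) holds for every compact core of a mapping torus $M_f$, tame or not.
\end{theorem}

For fibers of finite type, Stallings \cite{Stallings} showed that whether an irreducible manifold fibers can be read from the fundamental group. The natural extension of his theorem would say that, for irreducible $N$, the interior fibers whenever the kernel of $\omega$ is free. This is false, as is any other extension in terms of the fundamental group.

\begin{theorem}\label{thm:stallings}
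There are homotopy equivalent compact, orientable, irreducible $3$--manifolds $N$ and $N'$ such that $\Int N'$ fibers over the circle and $\Int N$ does not. Every epimorphism $\pi_1(N)\to\Z$ has free kernel.
\end{theorem}

Tameness was known for end-periodic homeomorphisms \cite{Fenley,FKLL} and for the examples of \cite{HLV}. The algebraic side of the problem was settled by Feighn--Handel \cite{FH} and Linton \cite{Linton}. In particular, Linton proved that a finitely generated free-by-cyclic group is an HNN extension of a finitely generated free group over two free factors. We need a version of this splitting that is compatible with the surface, and obtain it directly in Proposition~\ref{prop:splitting}. Increasing unions of knotted compact cores are a classical source of wild manifolds; see Scott--Tucker \cite{ST}. The point of Theorem~\ref{thm:threshold}(2) is that the knotting can be done compatibly with a fibration, by an inductive scheme in the spirit of Anosov--Katok \cite{AK}. Some remaining problems are listed in Section~\ref{sec:questions}.

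\section{Subsurfaces and partial homeomorphisms}

All manifolds are orientable, and homeomorphisms and embeddings of surfaces preserve orientation and are taken to be smooth. We write
\[
M_f=S\times[0,1]/(x,1)\sim(f(x),0),\qquad F=\pi_1(S,p),\qquad \psi=f_*,
\]
and identify $S$ with $S\times\{0\}\subset M_f$. The manifold $M_f$ is covered by $\R^3$, so it is irreducible and aspherical. Its fundamental group is $G=F\rtimes\langle t\rangle$, where $txt^{-1}=\psi(x)$.

\subsection{Geometric subgroups}

In this subsection $S$ may be any connected noncompact surface without boundary. A \emph{subsurface} is compact, connected and $\pi_1$--injective, and contains the base point in its interior. We use the standard fact that if $K$ is a subsurface and $P\geq\pi_1(K)$ is geometric, then $P$ is the group of a subsurface containing $K$ in its interior. For $H\leq F$, let $S_H$ be the corresponding based cover of $S$.

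\begin{lemma}\label{lem:geometric}\leavevmode
\begin{enumerate}
\item If $P$ is geometric in $S$ and $H\leq F$ is finitely generated, then $H\cap P$ is geometric in $S_H$.
\item If $H$ is geometric in $S$ and $D\leq H$ is geometric in $S_H$, then $D$ is geometric in $S$.
\item Suppose $F$ is an increasing union of subgroups $H_n\geq D$, and $D$ is geometric in every $S_{H_n}$. Then $D$ is geometric in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $P=\pi_1(L)$. The component of the preimage of $L$ in $S_H$ that contains the base point has fundamental group $H\cap P$, which is finitely generated by Howson's theorem. Take a compact core of its interior. For (2), if $H=\pi_1(K)$ then there is a based homeomorphism $S_H\to\Int K$ inducing the identity on $H$. For (3), choose a geometric subgroup $P\geq D$ and then $n$ with $H_n\geq P$. Applying (1) in $S_{H_n}$ shows that $D$ is geometric in $S_P$, and (2) finishes the proof.
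\end{proof}

The surface $S$ is exhausted by subsurfaces with no relatively compact complementary component. The group of such a subsurface is a free factor of $F$, since $S$ is built from it by adding bands and collars. Thus $F$ is an increasing union of geometric free factors. We will often use the Kurosh theorem in the following form: if $P$ is a free factor of $F$ and $H\leq F$, then $H\cap P$ is a free factor of $H$.

\subsection{Partial homeomorphisms}\label{ssec:partial}

A \emph{partial homeomorphism} $(K,A,h)$ consists of compact connected surfaces $A\subset K$ with nonempty boundary and an embedding $h\colon A\to K$, such that both the inclusion and $h$ map $\pi_1(A)$ isomorphically onto free factors of $\pi_1(K)$. We use the following model of its mapping torus:
\[
T(K,A,h)=\big(K\times[0,\tfrac12]\ \cup\ A\times[\tfrac12,1]\big)\big/(x,1)\sim(h(x),0).
\]
This is a union of two handlebodies along $\pi_1$--injective surfaces, so it is irreducible and aspherical. Its fundamental group is the HNN extension of $\pi_1(K)$ defined by $h_*$. Neither adding a collar to $K$ nor isotoping $h$ changes its homeomorphism type.

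We say that $(K',A',h')$ \emph{extends} $(K,A,h)$ if $K\subset K'$, $A\subset A'$ and $h'|_A=h$. In this case $T(K,A,h)\subset T(K',A',h')$. Suppose that each term of a sequence $(K_n,A_n,h_n)$ extends the previous one, and that each $K_n$ lies in the interior of $A_m\cap h_m(A_m)$ for some $m$. Then $\bigcup K_n$ is a surface without boundary and $f=\bigcup h_n$ is a homeomorphism of it, which we call the \emph{limit} of the sequence. The manifolds $T(K_n,A_n,h_n)$ exhaust $M_f$.

\subsection{Cores and tameness}

A \emph{core} of an irreducible aspherical $3$--manifold is a compact codimension zero submanifold whose inclusion is a homotopy equivalence. We rely on two classical theorems.

\begin{theorem}[Scott \cite{Scott}; McCullough--Miller--Swarup \cite{MMS}]\label{thm:cores}
An irreducible aspherical $3$--manifold $M$ with finitely generated fundamental group has a core. Any two cores are related by a homeomorphism inducing the identity on $\pi_1(M)$, up to conjugation.
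\end{theorem}

\begin{theorem}[Tucker \cite{Tucker}]\label{thm:tucker}
An irreducible open $3$--manifold $M$ is tame if, for every compact polyhedron $C\subset M$, each component of $M\setminus C$ has finitely generated fundamental group.
\end{theorem}

By van Kampen's theorem, it is enough to check Tucker's condition on compact submanifolds $C$ that exhaust $M$.

\section{Proof of the Main Theorem}

\noindent{\bf Theorem~\ref{thm:main}.} {\em \MainTheorem}

We treat the two implications separately, writing $M=M_f$.

\subsection{The condition is sufficient}

Assume that subgroups $H_n$ as in the theorem are given. The main step is the following.

\begin{proposition}\label{prop:complement}
For every subsurface $K\subset S$, the group $\pi_1(M\setminus K)$ is finitely generated.
\end{proposition}

\begin{proof}[Proof that $M$ is tame, assuming Proposition~\ref{prop:complement}]
Let $A$ be a subsurface other than a disk, and choose a subsurface $K$ with $A\cup f(A)\subset\Int K$. Remove from $M$ the interior of a product neighborhood $K\times[-\epsilon,\epsilon]$ of $K$. The resulting manifold has finitely generated fundamental group, and it contains the properly embedded, $\pi_1$--injective annuli $\partial A\times[\epsilon,1-\epsilon]$. When a finitely generated group splits as a finite graph of groups with finitely generated edge groups, the vertex groups are finitely generated. So each piece obtained by cutting along the annuli has finitely generated fundamental group. These pieces are $A\times[\epsilon,1-\epsilon]$ and the closures of the components of $M\setminus C$, where
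\[
C=K\times[-\epsilon,\epsilon]\ \cup\ A\times[\epsilon,1-\epsilon].
\]
As $A$ grows, the submanifolds $C$ exhaust $M$, and Theorem~\ref{thm:tucker} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complement}]
Let $U_1,\dots,U_k$ be the components of $S\setminus K$. Choose a subsurface $K^*$ containing $K$ in its interior such that each $K^*\cap U_i$ is connected, and set $P^*=\pi_1(K^*)$. A path in $K^*$ from $p$ to $U_i$ identifies $\pi_1(U_i)$ with a subgroup $F_i\leq F$. If $L\supset K^*$ is a subsurface, then each $L\cap U_i$ is connected. Van Kampen's theorem therefore gives
\begin{equation}\label{eq:generation}
P=\langle P^*,\ P\cap F_1,\dots,P\cap F_k\rangle\qquad\text{for every geometric }P\geq P^*.
\end{equation}

The manifold $M\setminus K$ consists of $S\times(0,1)$ together with the surfaces $U_i\times\{0\}=f^{-1}(U_i)\times\{1\}$. Hence
\[
\pi_1(M\setminus K)=\langle F,\ t_1,\dots,t_k\mid t_i\,u\,t_i^{-1}=\psi^{-1}(u)\text{ for }u\in F_i\rangle .
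\]
Choose $n_0$ such that $H_{n_0}$ contains $P^*$ and $\psi^{-1}(P^*)$, and let $\Lambda=\langle H_{n_0},t_1,\dots,t_k\rangle$.

Suppose that $n\geq n_0$ and $H_n\leq\Lambda$. Applying \eqref{eq:generation} to $H_n$ shows that $\psi^{-1}(H_n)$ is generated by $\psi^{-1}(P^*)$ and the groups $t_i(H_n\cap F_i)t_i^{-1}$, so it lies in $\Lambda$. The group $\psi(H_n)$ is also geometric and contains $P^*$. Any $u\in\psi(H_n)\cap F_i$ equals $t_i^{-1}\psi^{-1}(u)t_i\in\Lambda$, so \eqref{eq:generation} gives $\psi(H_n)\leq\Lambda$. By hypothesis we conclude that $H_{n+1}\leq\Lambda$. By induction $F\leq\Lambda$, and so $\Lambda=\pi_1(M\setminus K)$.
\end{proof}

\subsection{The condition is necessary}

Now assume that $M$ is tame. Call a compact submanifold $X\subset M$ \emph{standard} if $\overline{M\setminus X}\cong\partial X\times[0,\infty)$ and the circle $\{p\}\times[0,1]$ lies in $\Int X$. Such submanifolds exhaust $M$, and their boundaries contain no spheres. Call $X$ \emph{admissible} if in addition $\partial X$ meets $S$ transversely, in curves that are not null-homotopic in $S$.

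\medskip
\noindent{\bf Claim 1.} {\em Let $X$ be standard, and let $K\supset X\cap S$ be a subsurface other than a disk. There is an admissible $X'$ with $X\cup K\subset\Int X'$ and $\overline{X'\setminus X}\cong\partial X\times[0,1]$.}

\begin{proof}
Start with $X'=X\cup(\partial X\times[0,c])$ for large $c$. Isotope it, fixing $X\cup K$, to minimize the number of curves in $\partial X'\cap S$. Suppose one of them bounds a disk in $S$, and let $\Delta$ be an innermost such disk. It misses $K$, since $K$ is connected, misses $\partial\Delta$, and has nontrivial fundamental group. Hence it misses $X$. As $\partial X'$ is incompressible in $M\setminus X$, the curve $\partial\Delta$ also bounds a disk $\Delta'\subset\partial X'$. The sphere $\Delta\cup\Delta'$ bounds a ball, which misses $X\cup K$ because this set is connected and contains an essential loop. Pushing $\Delta'$ across the ball reduces the number of curves, a contradiction.
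\end{proof}

We will enlarge standard submanifolds by isotopies of two kinds.
\begin{itemize}
\item A \emph{band move} pushes $\partial X$ across a disk $\Delta$ whose boundary is the union of the arcs $\Delta\cap S$ and $\Delta\cap X$. It adds a band to $X\cap S$.
\item A \emph{disk move} pushes $\partial X$ across a ball that is bounded by a disk in $S$ and a disk in $\partial X$, and whose interior misses $S\cup X$. It caps off a boundary circle of $X\cap S$.
\end{itemize}

\medskip
\noindent{\bf Claim 2.} {\em In Claim 1, suppose that $X$ is admissible, and let $K'$ be the component of $X'\cap S$ containing $K$. Finitely many moves turn $X$ into an admissible $X''$ such that $K'$ is the union of $X''\cap S$ and a collar.}

\begin{proof}
All moves will take place inside $X'$. We keep the name $X$ for the moving submanifold, and put $E=\overline{X'\setminus X}\cong\partial X\times[0,1]$ and $Q=E\cap S$. Moves create no new components of $X\cap S$. So at every stage $X\cap S$ lies in $K'$, and none of its components lies in a disk of $S$. It follows that any curve of $\partial Q$ that is null-homotopic in $S$ lies on $\partial X$ and bounds a disk component of $Q$. Thus each component of $Q$ is $\pi_1$--injective in $S$, and hence in $E$.

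A disk component of $Q$ cuts off a ball from $E$, and any components of $Q$ inside this ball are also disks. An innermost one gives a disk move. In this way we remove all disk components of $Q$ whenever they appear.

Suppose next that $Q$ contains an essential arc with both ends on $\partial X$. Double $E$ and $Q$ along $\partial X$. The arc is homotopic in $E$ into $\partial X$, so its double is an essential curve in the double of $Q$ which is null-homotopic in the double of $E$. By the loop theorem the double of $Q$ has a compressing disk. Choose one that meets $\partial X$ minimally. Since $Q$ and $\partial X$ are $\pi_1$--injective, the intersection is a nonempty union of arcs. An outermost arc cuts off a disk $\Delta$, which we may take to lie in $E$, and by minimality $\Delta\cap Q$ is an essential arc of $Q$. The band move across $\Delta$ cuts $Q$ along this arc.

A compact surface can be cut along essential arcs only finitely many times, so the process stops. At that point each component of $Q$ meeting $\partial X$ is an annulus running from $\partial X$ to $\partial X'$. This proves the claim.
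\end{proof}

Claim 1 provides an admissible submanifold. Starting from it, apply the two claims repeatedly, with subsurfaces $K$ that exhaust $S$. After the first round the intersection with $S$ is connected, and moves keep it connected. From then on we have standard submanifolds $X_0\subset X_1\subset\cdots$, each obtained from the previous one by a single move. Let $H_n$ be the image of $\pi_1(X_n\cap S,p)$ in $F$. Filling in complementary disks shows that $H_n$ is geometric, and $\bigcup H_n=F$ by Claim 2.

Let $W_n\subset S\times[0,1]$ be the preimage of $X_n$, and let $\Lambda_n$ be the image of $\pi_1(W_n,(p,0))$ in $\pi_1(S\times[0,1])=F$. The bottom and top faces of $W_n$ are joined by the arc $\{p\}\times[0,1]\subset W_n$, and they carry $H_n$ and $\psi^{-1}(H_n)$ respectively. A disk move changes neither $H_n$ nor $\Lambda_n$.

For a band move, the disk $\Delta$ lifts to $S\times[0,1]$ and meets exactly one of $S\times\{0\}$ and $S\times\{1\}$. On that side the core of the new band is homotopic across $\Delta$ into $W_n$, so
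\begin{equation}\label{eq:step}
H_{n+1}\leq\Lambda_n\qquad\text{or}\qquad\psi^{-1}(H_{n+1})\leq\Lambda_n .
\end{equation}
Furthermore, $W_{n+1}$ is obtained from $W_n$ by attaching a ball along a disk on that side, and a thin neighborhood of the new band on the opposite side. Thus $\Lambda_{n+1}=\langle\Lambda_n,H_{n+1},\psi^{-1}(H_{n+1})\rangle$, and by induction
\[
\Lambda_n=\langle\Lambda_0,\ H_n,\ \psi^{-1}(H_n)\rangle .
\]
The group $\Lambda_0$ is finitely generated, so it lies in $H_n$ for all large $n$. For these $n$, \eqref{eq:step} gives $H_{n+1}\leq\langle\psi^{-1}(H_n),H_n,\psi(H_n)\rangle$. Discarding finitely many terms completes the proof of Theorem~\ref{thm:main}.\qed

\section{Finitely generated fundamental groups}

\subsection{A splitting adapted to the surface}\label{ssec:splitting}

Apart from the word ``geometric'', the splitting in the next proposition is the one found by Linton \cite{Linton}. The proof starts with the rewriting trick of Bieri--Strebel \cite{BS}.

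\begin{proposition}\label{prop:splitting}
Suppose $G=\pi_1(M_f)$ is finitely generated. Every finite subset of $F$ lies in a finitely generated subgroup $H\leq F$ with the following properties, where $D=H\cap\psi^{-1}(H)$. The groups $D$ and $\psi(D)$ are free factors of $H$, they are geometric in $S_H$, and
\begin{equation}\label{eq:hnn}
G=\langle H,\ t\mid tdt^{-1}=\psi(d)\text{ for }d\in D\rangle .
\end{equation}
\end{proposition}

\begin{proof}
Enlarge the given subset to a finite set $Y\subset F$ with $G=\langle Y,t\rangle$. By Theorem~\ref{thm:cores}, $G$ has a finite presentation on these generators. For some $m$, each relator is conjugate to a word in the elements $t^iyt^{-i}$ with $y\in Y$ and $0\leq i\leq m$. Let $B_0$ be the subgroup generated by these elements, and choose a geometric free factor $P\geq B_0$ of $F$. Define
\[
B_{j+1}=\langle B_j,\ \psi(B_j)\cap P,\ \psi^{-1}(B_j)\cap P\rangle,\qquad H=\bigcup_j B_j\leq P .
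\]
Then $\psi^{\pm1}(H)\cap P\leq H$, and therefore
\begin{equation}\label{eq:edge}
D=H\cap\psi^{-1}(P),\qquad \psi(D)=H\cap\psi(P).
\end{equation}
By the Kurosh theorem these are free factors of $H$.

Let $\widehat G$ be the HNN extension on the right of \eqref{eq:hnn}. In $\widehat G$ we have $t^iyt^{-i}=\psi^i(y)$ for $0\leq i\leq m$, so the relators of $G$ hold there. This gives a homomorphism $G\to\widehat G$ whose composition with the natural map $\widehat G\to G$ is the identity. Its image contains $t$ and $B_0$. If it contains $B_j$ then it contains $B_{j+1}$, because each new generator $\psi^{\pm1}(x)$, with $x\in B_j$, equals $t^{\pm1}xt^{\mp1}$ in $\widehat G$. So the homomorphism is onto, and \eqref{eq:hnn} holds.

It follows that $F$ is the amalgam of the groups $\psi^n(H)$, $n\in\Z$, along a line, with $\psi^{n-1}(H)$ and $\psi^n(H)$ amalgamated over $\psi^n(D)$. Each edge group is a free factor of both adjacent vertex groups. Hence $H$ is a free factor of $F$, and so of $P$, and in particular it is finitely generated. Finally, $D$ and $\psi(D)$ are geometric in $S_H$ by \eqref{eq:edge} and Lemma~\ref{lem:geometric}(1).
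\end{proof}

From \eqref{eq:hnn} we get $\chi(M_f)=\rk D-\rk H$. This is negative, since otherwise $D=H=\psi(D)$ and $F=H$ would be finitely generated.

\subsection{Euler characteristic $-1$}

\begin{proposition}\label{prop:corank}
Suppose \eqref{eq:hnn} holds for a finitely generated subgroup $H\leq F$ in which $D$ and $\psi(D)$ are free factors of corank one. Then $D$, $\psi(D)$ and all the groups
\[
H_{[i,j]}=\langle\psi^i(H),\psi^{i+1}(H),\dots,\psi^j(H)\rangle,\qquad i\leq j,
\]
are geometric in $S$.
\end{proposition}

\begin{proof}
By the description of $F$ as an amalgam along a line, each $H_{[i,j]}$ is a free factor of $F$. For $i<j$, both $H_{[i,j-1]}$ and $H_{[i+1,j]}$ have corank one in $H_{[i,j]}$.

Let $P\geq H$ be a geometric free factor of $F$. Any $H_{[i,j]}$ contained in $P$ is a free factor of $P$, so its rank is at most that of $P$. Hence there is a largest interval $[a,b]\ni0$ with $H_{[a,b]}\leq P$. We claim that for $a\leq i<j\leq b$,
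\begin{equation}\label{eq:peel}
H_{[i,j]}\cap\psi^{j-b-1}(P)=H_{[i,j-1]},\qquad H_{[i,j]}\cap\psi^{i-a+1}(P)=H_{[i+1,j]}.
\end{equation}
The first intersection is a free factor of $H_{[i,j]}$ containing $H_{[i,j-1]}$. It does not contain $\psi^j(H)$, because $P$ does not contain $\psi^{b+1}(H)$. A proper free factor that contains a free factor of corank one is equal to it. The second identity is symmetric.

By \eqref{eq:peel} and Lemma~\ref{lem:geometric}(1), the groups $H_{[i,j-1]}$ and $H_{[i+1,j]}$ are geometric in the cover corresponding to $H_{[i,j]}$. Repeated use of Lemma~\ref{lem:geometric}(2) shows that, whenever $[i,j]\subset[a,b]$, the group $H_{[i,j]}$ is geometric in the cover corresponding to $H_{[a,b]}$. As $P$ increases to $F$, the interval $[a,b]$ increases to $\Z$. So $H_{[i,j]}$ is geometric in $S$ by Lemma~\ref{lem:geometric}(3). Lastly, $D=H\cap\psi^{-1}(H)$ and $\psi(D)=H\cap\psi(H)$ are geometric by parts (1) and (2) of the lemma.
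\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
If $\chi(M_f)=-1$, the free factors in Proposition~\ref{prop:splitting} have corank one. By Proposition~\ref{prop:corank}, the groups $H_n=H_{[-n,n]}$ satisfy the condition of Theorem~\ref{thm:main}. The last assertion follows because a compact irreducible $3$--manifold with nontrivial free fundamental group is a handlebody.
\end{proof}

\subsection{Which tame manifolds fiber}

Theorem~\ref{thm:fibering} is the combination of the next two propositions. For the implication from (1) to (2), note that if $M_f=\Int N$ then $N$ minus an open collar is a core, and that $\chi(M_f)<0$ by \S\ref{ssec:splitting}.

\begin{proposition}
Every core $N$ of $M_f$ is homeomorphic to the mapping torus of a partial homeomorphism, by a homeomorphism taking the class of the fibration to the canonical class.
\end{proposition}

\begin{proof}
Choose subsurfaces $A_0$ and $K_0$ carrying free factors of $F$, with $A_0\cup f(A_0)\subset\Int K_0$, so large that $N$ lies in the interior of $T_0=T(K_0,A_0,f)\subset M_f$. Apply Proposition~\ref{prop:splitting} with $H\geq\pi_1(K_0)$, so that $D\geq\pi_1(A_0)$. Identify $K_0$ with its based lift to $S_H$. In $S_H$ choose subsurfaces $A$ and $B$ with groups $D$ and $\psi(D)$, containing $A_0$ and $f(A_0)$ in their respective interiors. Let $K$ be a compact core of $S_H$ containing $K_0\cup A\cup B$.

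The surfaces $A$ and $B$ lift to compact cores of $S_D$ and $S_{\psi(D)}$, and $f$ lifts to a based homeomorphism $\tilde f\colon S_D\to S_{\psi(D)}$. Both $\tilde f(A)$ and $B$ are cores of $S_{\psi(D)}$ containing $f(A_0)$ in their interiors, so an isotopy fixing $f(A_0)$ carries the first to the second. We obtain a homeomorphism $h\colon A\to B$ that induces $\psi|_D$ and agrees with $f$ on $A_0$.

Thus $(K,A,h)$ is a partial homeomorphism extending $(K_0,A_0,f)$, and $T=T(K,A,h)$ contains $T_0$. By \eqref{eq:hnn} there is an isomorphism $\pi_1(T)\to G$ compatible with the inclusions of $T_0$ into $T$ and into $M_f$, and with the two cohomology classes. Hence $N$ is a core of $T$. By Theorem~\ref{thm:cores} it is homeomorphic to $T$ as required.
\end{proof}

The construction for the converse resembles the spinning that produces depth one foliations from sutured manifolds \cite{Gabai}.

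\begin{proposition}
If $T=T(K,A,h)$ and $\chi(T)<0$, then the canonical class is dual to a fibration of $\Int T$ with fiber of infinite type.
\end{proposition}

\begin{proof}
We may assume that $A$ and $B=h(A)$ lie in $\Int K$ and that $h$ fixes a point $p\in\Int A$. Since $H_1(A)$ and $H_1(B)$ inject into $H_1(K)$, every component of $K\setminus A$ or $K\setminus B$ meets $\partial K$. In particular $K$ is obtained from $A$ by attaching bands $b_1,\dots,b_r$ and then a collar, where $r=-\chi(T)$.

The map $h$ sends the $2r$ feet of these bands to disjoint arcs of $\partial B$. Join these arcs to $\partial K$ by disjoint strips in $\overline{K\setminus B}$. For each $i$, attach a new band to $K$ connecting the two strips that belong to $b_i$. Add a collar, and call the result $K'$. Then $h$ extends to an embedding $h'\colon K\to\Int K'$ sending $b_i$ onto the union of its two strips and its new band. By construction
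\[
\pi_1(K')=\pi_1(K)*_{\pi_1(B)}\pi_1(h'(K)),
\]
and both factors are free factors. So $(K',K,h')$ is a partial homeomorphism extending $(K,A,h)$. Comparing the HNN presentations shows that the inclusion of mapping tori is an isomorphism on $\pi_1$.

Apply this construction alternately to the partial homeomorphism and to its inverse. We get a sequence of extensions, on surfaces $K=K_0\subset K_1\subset\cdots$, which has a limit $f\colon S\to S$. The surface $S$ has infinite type because $r>0$. Each $\pi_1(K_{n+1})$ is generated by $\pi_1(K_n)$ and its image under $f_*$ or $f_*^{-1}$, so $M_f$ is tame by Theorem~\ref{thm:main}. As $T$ is a core of $M_f$, Theorem~\ref{thm:cores} gives a homeomorphism $M_f\cong\Int T$ respecting the cohomology classes.
\end{proof}

\section{Examples}

\subsection{Wild mapping tori of the Cantor tree}

Fix $g\geq3$ and an irrational number $\alpha$. Give the sphere coordinates $(\theta,z)\in\R/\Z\times[-1,1]$, with poles at $z=\pm1$, and let $\rho(\theta,z)=(\theta+\alpha,z)$. The \emph{lune} over an arc $I\subset\R/\Z$ is the union of the meridians with $\theta\in I$.

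Our building blocks depend on numbers $c\in(0,1)$, $m\in\Z_{\geq1}$ and $\epsilon>0$, and on angles $\theta_1,\dots,\theta_{g-1}$ lying in distinct orbits of the rotation. We take $\epsilon$ so small that the bands
\[
B_{k,i}=[\theta_k+i\alpha-\epsilon,\ \theta_k+i\alpha+\epsilon]\times[-c,c],\qquad 1\leq k\leq g-1,\quad |i|\leq m,
\]
are pairwise disjoint. Let $K$ be the union of these bands and the two caps $\{|z|\geq c\}$, and let $A$ be the union of the caps and the bands with $i<m$. We call the partial homeomorphism $(K,A,\rho)$ a \emph{block}.

Its mapping torus $T$ lies in the mapping torus $M_\rho$ of the sphere. It consists of two solid tori, swept out by the caps, joined by one $1$--handle for each $k$. So $T$ is a handlebody of genus $g$. It is a regular neighborhood of the graph $\Gamma$ formed by the two circles through the poles and the meridians $\theta_1,\dots,\theta_{g-1}$ in the fiber over $0$.

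\begin{proposition}\label{prop:knotted}
For every block $(K,A,\rho)$ there are a block $(K',A',\rho)$ and an embedding $e\colon K\to\Int(A'\cap\rho(A'))$, with $e\rho=\rho e$ on $A$, such that:
\begin{enumerate}
\item each complementary disk of $e(K)$ in the sphere contains at least two complementary disks of $K'$;
\item the induced embedding $e\colon T\to T'$ of mapping tori is a homotopy equivalence; and
\item $\overline{T'\setminus e(T)}$ is not a product $\partial T'\times[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2) assuming Proposition~\ref{prop:knotted}]
Iterate the proposition, using the maps $e$ to regard each block as an extension of the previous one. Let $f\colon S\to S$ be the limit. The surface $S$ is planar, and by (1) its space of ends is a Cantor set, so $S\cong\Sigma_0$. By (2), $M_f$ is exhausted by genus $g$ handlebodies $T_n\subset\Int T_{n+1}$, each of which is a core. In particular $\pi_1(M_f)$ is free of rank $g$.

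Suppose $M_f$ is tame. Then $M_f=X\cup(\partial X\times[0,\infty))$ for a handlebody $X$ of genus $g$. For large $n$, the surface $\partial T_n$ separates the two ends of $\partial X\times(0,\infty)$. Its projection to $\partial X$ is a map of degree $\pm1$ between closed surfaces of genus $g$, and hence a homotopy equivalence. So $\partial T_n$ and $\partial T_{n+1}$ are disjoint incompressible surfaces in a product, and they are parallel by Waldhausen \cite[\S3]{Waldhausen}. This contradicts (3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:knotted}]
Choose an open arc $I\supset[\theta_1-\epsilon,\theta_1+\epsilon]$ such that the arcs $I+i\alpha$, $|i|\leq m$, have closures disjoint from each other and from the arcs of all $B_{k,i}$ with $k\geq2$. Put $P_j=\theta_2+j\alpha$; this is where we need $g\geq3$.

Since the points $P_j$, $j\geq0$, are dense, some $P_a$ lies in $I$ between two earlier points of the sequence in $I$. Let $P_b\in I$ be adjacent to $P_a$ among $P_0,\dots,P_a$. As $P_0\notin I$, we have
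\[
0<b<a .
\]
Choose $P_*$ just beyond $P_b$, on the side away from $P_a$, and outside the orbits of $\theta_2,\dots,\theta_{g-1}$. We take it so close to $P_b$ that the arc $J$ from $P_a$ through $P_b$ to $P_*$ lies in $I$ and contains no other $P_j$ with $0\leq j\leq a$.

The new block has angles $\theta_1'=P_*$ and $\theta_k'=\theta_k$ for $k\geq2$, and parameters $c'<c$, $m'>m+a$ and a small $\epsilon'$. Choose an embedded arc $\xi\subset\Int K'$ from the north pole to the south pole, in the lune over $I$, as follows. Its intersection with the old caps is that of the meridian $\theta_1$. It runs down the middle of $B'_{2,a}$, then up the middle of $B'_{2,b}$, then down the middle of $B'_{1,0}$, and otherwise stays in the new caps. See Figure~\ref{fig:knot}.

Let $e$ be the identity on the old caps. Let it send $B_{1,0}$ to a thin strip along $\xi$, and for $k\geq2$ let it squeeze $B_{k,0}$ towards its central meridian. The strips widen near their ends, inside the new caps, so as to match the identity. On $B_{k,i}$ put $e=\rho^i e\rho^{-i}$. The choice of $I$ makes $e$ injective, and $e\rho=\rho e$ on $A$. Since $m'>m+a$, the image lies in $\Int(A'\cap\rho(A'))$.

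Each complementary disk of $e(K)$ contains $I''\times(-c,c)$ for some open arc $I''$, so (1) holds if $m'$ is large. The graph $e(\Gamma)$ is obtained from the spine $\Gamma'$ of $T'$ by replacing the meridian $\theta_1'$ with $\xi$. As $\xi$ runs exactly once over the first $1$--handle of $T'$, (2) follows.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1]
\begin{scope}[xshift=-7cm]
\draw[dotted] (-1.9,0) -- (1.9,0);
\draw[thick,rounded corners=10pt] (-1.2,1.6) -- (-1.2,-0.9) -- (0,-0.9) -- (0,0.9) -- (1.2,0.9) -- (1.2,-1.6);
\fill (-1.2,0) circle (.06) node[above left] {$P_a$};
\fill (0,0) circle (.06) node[above left] {$P_b$};
\fill (1.2,0) circle (.06) node[above right] {$P_*$};
\node at (-0.9,1.3) {$\xi$};
\end{scope}
\draw[rounded corners=14pt] (-3,-1.6) rectangle (3,1.6);
\draw[dotted,thick] (-1.5,0.4) -- (1.5,0.4);
\draw[very thick] (0,-0.7) -- (0,1.6);
\draw[very thick] (-1.5,-1.6) -- (-1.5,0.4);
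\fill (-1.5,0.4) circle (.07) node[below left] {$P_a$};
\fill (0,0.4) circle (.07) node[above right] {$P_b$};
\fill (1.5,0.4) circle (.07) node[above] {$P_*$};
\fill (0,-0.7) circle (.07) node[right] {$P_0$};
\fill (-3,0.4) circle (.05) node[left] {$q'$};
\fill (3,0.4) circle (.05) node[right] {$q$};
\draw[dashed] plot[smooth] coordinates {(-3,0.4) (-1.5,0.95) (-0.8,0.4) (-0.6,-0.8) (0,-1.25) (1.5,-0.8) (3,0.4)};
\node at (2.1,-0.8) {$\delta$};
\node at (-1.8,-1.1) {$\ell$};
\node at (-0.3,1.25) {$\ell$};
\node at (1.5,1.85) {$\sigma_+$};
\node at (1.5,-1.9) {$\sigma_-$};
\end{tikzpicture}
\caption{Left: the arc $\xi$ crossing the equator. Right: the disk $\Omega\subset\TT$, with $J$ dotted.}
\label{fig:knot}
\end{figure}

It remains to prove (3). Let $\TT$ be the mapping torus of the equator. The complement of the two polar circles in $M_\rho$ is $\TT\times(-1,1)$, and we identify $\TT$ with $\TT\times\{0\}$. We regard $J$ and the points $P_j,P_*$ as lying in the fiber of $\TT$ over $0$. Let $\ell\subset\TT$ be the segment of the suspension flow from $P_0$ to $P_a$. It meets $J$ exactly in $P_b$ and $P_a$. Put
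\[
Y=\big(\TT\times(-1,1)\big)\setminus\big(\xi\cup(\{P_0\}\times(-1,1))\big),\qquad Z=\TT\setminus(\ell\cup\{P_*\})\ \subset\ Y.
\]

Suppose (3) fails. Then $T'\setminus e(\Gamma)$ is a collar of $\partial T'$, so the inclusion $M_\rho\setminus T'\to M_\rho\setminus e(\Gamma)$ is a homotopy equivalence. The space $Y$ is obtained from $M_\rho\setminus e(\Gamma)$ by restoring the meridians $\theta_k$ with $k\geq3$, so $\pi_1(M_\rho\setminus T')\to\pi_1(Y)$ is onto. But $M_\rho\setminus T'$ deformation retracts along meridians to $\TT\setminus T'$, which lies in $Z$. Hence $\pi_1(Z)\to\pi_1(Y)$ is onto. The following claim therefore finishes the proof.

\medskip
\noindent{\bf Claim.} {\em The homomorphism $\pi_1(Z)\to\pi_1(Y)$ is not onto.}
\medskip

Let $\Omega\subset\TT$ be a thin disk neighborhood of the tree formed by $J$ and the part of $\ell$ from $P_0$ to $P_b$. Draw it as in Figure~\ref{fig:knot}, with $J$ horizontal and the flow pointing up. Let $q$ and $q'$ be the points of $\partial\Omega$ just beyond $P_*$ and $P_a$, and let $\sigma_+$ and $\sigma_-$ be the upper and lower arcs of $\partial\Omega$ from $q'$ to $q$. Our base point is $q$.

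The closure $\Sigma$ of $\TT\setminus\Omega$ is a one-holed torus. The arc $\lambda=\ell\cap\Sigma$ does not separate it, since $\lambda$ closes up through $\Omega$ to a simple closed curve of degree $a-b\neq0$ over the base circle. Let $v$ generate $\pi_1(\Sigma\setminus\lambda,q)\cong\Z$, let $\kappa$ be a path from $q$ to $q'$ in $\Sigma\setminus\lambda$, and let $u=\kappa\sigma_+$. Then $u$ crosses $\lambda$ once, so $u,v$ is a basis of $\pi_1(\Sigma,q)$. The loop $\kappa\sigma_-$ crosses $\lambda$ once in the same direction, so it has the form $v^iuv^j$. The loop $u^{-1}\kappa\sigma_-=\sigma_+^{-1}\sigma_-$ is the boundary of $\Sigma$, which is nontrivial and null-homologous. Hence
\[
\kappa\sigma_-=v^iuv^{-i}\qquad\text{for some }i\neq0 .
\]

After a homeomorphism supported near the lune over $I$ and fixing $\TT$, we may assume that $\xi$ lies in the vertical strip $J\times(-1,1)$ as in the figure. In particular it is unknotted in a vertical cylinder around this strip, and the inclusion $\TT\setminus(J\cup\{P_0\})\to Y$ is a homotopy equivalence. So $\pi_1(Y,q)$ is free on $u$, $v$ and the loop $\mu$ that goes from $q$ directly around $J$.

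Let $\mu_*$ be the loop going from $q$ directly around $P_*$, and $\mu_a$ the loop going from $q'$ directly around $P_a$. A loop in $\TT$ enclosing the segment $[P_a,P_b]\subset J$ bounds a disk in $Y$ that passes beneath the southern turn of $\xi$. Similarly, a loop enclosing $[P_b,P_*]$ bounds a disk passing above the northern turn. Thus, in $Y$, both $\mu_*$ and $\mu_a$ are homotopic to loops enclosing all of $J$. No puncture lies between $J$ and $\sigma_+$, so
\[
\mu_*\simeq\mu^{\pm1},\qquad \mu_a\simeq\sigma_+\,\mu^{\pm1}\sigma_+^{-1}.
\]

Let $\delta$ be the path from $q'$ to $q$ in $\Omega\cap Z$ that passes over $P_a$, descends between $P_a$ and $P_b$, and passes under $P_0$ and $P_*$. Since $\Omega\setminus\ell$ is simply connected, $\pi_1(Z,q)$ is generated by $v$, $\mu_*$ and $\kappa\delta$. With $\mu_a$ suitably oriented, $\delta\simeq\mu_a\sigma_-$ in $\Omega\setminus\{P_0,P_a,P_b,P_*\}\subset Y$. Therefore, in $\pi_1(Y,q)$,
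\[
\kappa\delta=\kappa\sigma_+\,\mu^{\pm1}\sigma_+^{-1}\sigma_-=u\mu^{\pm1}u^{-1}v^iuv^{-i}.
\]
The image of $\pi_1(Z)$ is thus generated by $v$, $\mu$ and $w=u\mu^{\pm1}u^{-1}v^iu$. The rose with petals labelled by these three words is folded in the sense of Stallings, and the letter $u$ does not label a closed path at its base point. So $u$ is not in the image.
\end{proof}

\subsection{Fibering is not a homotopy invariant}

Our last example is a book of $I$--bundles, a familiar source of homotopy equivalent manifolds that are not homeomorphic; see \cite{CM}. We use the linking form of an oriented $3$--manifold. If $y$ is a $1$--cycle and $ny=\partial C$, then $\operatorname{lk}(y,y)=(C\cdot y')/n\in\Q/\Z$, where $y'$ is any cycle homologous to and disjoint from $y$. This depends only on the homology class of $y$.

\begin{proof}[Proof of Theorem~\ref{thm:stallings}]
Let $\Sigma$ be a one-holed torus and $U$ a solid torus with core $y$. Form $N$ by gluing $\Sigma\times[0,1]$ to $U$, identifying $\partial\Sigma\times[0,1]$ with an annulus in $\partial U$ that winds five times longitudinally and twice meridionally. Then $N$ is irreducible and aspherical, $\chi(N)=-1$, and
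\[
\pi_1(N)=\langle t,x,y\mid txt^{-1}=xy^5\rangle,
\]
where $t,x$ is a basis of $\pi_1(\Sigma)$. The cycle $5y$ bounds the union of $\Sigma\times\{\frac12\}$ and the mapping cylinder of the radial projection of its boundary to $y$. A longitude close to $y$ meets this chain algebraically $\pm2$ times, so
\[
\operatorname{lk}(y,y)=\pm\tfrac25 .
\]

Next let $K$ be a one-holed torus with standard generators $x,y$, let $A$ be an annulus around $x$, and let $h$ map $A$ to an annulus around the simple curve $xy^5$. The manifold $N'=T(K,A,h)$ is aspherical and has the same fundamental group as $N$, so the two are homotopy equivalent. By Theorem~\ref{thm:fibering}, $\Int N'$ fibers. In particular the class $\omega$ with $\omega(t)=1$ and $\omega(x)=\omega(y)=0$ has free kernel. Homeomorphisms of $\Sigma$ fixing the boundary extend to $N$, and they act transitively on the primitive classes of $H^1(N,\Z)\cong H^1(\Sigma,\Z)$. Hence every epimorphism $\pi_1(N)\to\Z$ has free kernel.

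Suppose that $\Int N=M_f$. The fiber $S$ has infinite type since $\chi(N)\neq0$. By transitivity we may assume that $F=\ker\omega$. After pushing the base point along a loop, and replacing $f$ by its inverse if necessary, we may also assume that $\psi$ is conjugation by $t$. Proposition~\ref{prop:corank} then applies with
\[
H=\langle x,y\rangle,\qquad D=\langle x\rangle,\qquad\psi(D)=\langle xy^5\rangle .
\]
So $H$ is the group of a subsurface $L\subset S$ in which $x$ and $xy^5$ are represented by simple closed curves. These curves span a subgroup of index $5$ in $H_1(L)$, which cannot happen in a pair of pants. Thus $L$ is a one-holed torus, and the basis $x,y$ has algebraic intersection number $\pm1$.

The boundary of the annulus $x\times[0,1]\subset M_f$ is $\pm(f(x)-x)$, which is homologous in $S$ to $\pm5y$. So $5y$ bounds the sum of this annulus and a chain in $S$. The curve $y\times\{\frac12\}$ misses $S$ and meets the annulus algebraically $\pm1$ times. This gives $\operatorname{lk}(y,y)=\pm\frac15$, a contradiction.
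\end{proof}

\section{Questions}\label{sec:questions}

Our wild manifolds are unions of nested cores, which can be knotted in one another because their boundaries are compressible. We do not know whether the analogue of Bonahon's tameness theorem \cite{Bonahon} holds for mapping tori.

\begin{question}
If $\pi_1(M_f)$ is finitely generated and freely indecomposable, must $M_f$ be tame? What if $\pi_1(M_f)$ is a closed surface group?
\end{question}

Theorem~\ref{thm:fibering} reduces the existence of a fibration to the existence of a compact object, but gives no bound on its size.

\begin{question}
Is there an algorithm that decides whether a given class on a compact $3$--manifold is dual to a fibration of its interior? Are these classes the primitive points of a finite union of rational polyhedral cones?
\end{question}

\end{document}
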